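# A short proof of Donin's double quantization theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donin proved that the Lie bracket on the dual of a simple Lie algebra has a quantum-group-equivariant two-parameter quantization exactly in type A. He also constructed such quantizations on semisimple orbits. We derive the existence statements from one explicit product on functions on the group, and the nonexistence statement from a sign argument. On orbits we obtain a star product whose $k$-th coefficient has degree at most $k$ in the bracket $f$. The substitution $f\mapsto f+(t/h)s$ then quantizes every admissible pair of brackets.

## 1. Results and previous work

Let $\mathfrak g$ be a complex simple Lie algebra, $G$ its simply connected group, and $K=\mathbb C[[h]]$. Let $U=U_h(\mathfrak g)$ be a quantum group with classical $r$-matrix $r\in\Lambda^2\mathfrak g$, where $\varphi=[\![r,r]\!]\ne0$. As an algebra, $U=U(\mathfrak g)[[h]]$. On a $G$-variety $M$, the tensors $r,\varphi$ induce polyvector fields $r_M,\varphi_M$.

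A *quantization* of $M$ is an associative deformation $\star$ of the product on $\mathcal O(M)[[h]]$ such that $u(a\star b)=(u_1a)\star(u_2b)$ for $u\in U$. A *double quantization* is the same over $\mathbb C[[t,h]]$. Write its commutator as
$$t\,s+h\,(f-r_M)+\text{higher terms}.$$
As recalled in §2, the bivectors $f,s$ are necessarily $G$-invariant and satisfy
$$[\![f,f]\!]=-\varphi_M,\qquad [\![f,s]\!]=[\![s,s]\!]=0. \tag{1}$$

**Theorem A.** *The Lie bracket $s$ on $\mathfrak g^*$ has a double quantization if and only if $\mathfrak g\cong\mathfrak{sl}_n$.*

*For $\mathfrak{sl}_n$, put $Y=\mathfrak g[[h]]$. There are $U$-equivariant deformations $\sigma_h$ and $[\,,]_h$ of the flip and the Lie bracket such that*
$$A=T(Y)[t]\big/\big(x\otimes y-\sigma_h(x\otimes y)-t[x,y]_h\big)$$
*is isomorphic to $S\mathfrak g\otimes_{\mathbb C}K[t]$ as a $U[t]$-module. Its bracket $f$ is $f(x,y)(X)=\operatorname{tr}([x,y]X^2)$, which is tangent to every orbit.*

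**Theorem B.** *Let $M$ be a semisimple orbit, and let $Z$ be the variety of invariant bivectors $f$ with $[\![f,f]\!]=-\varphi_M$. There are quantizations*
$$\star_f=\sum_{k\ge0} h^k m_k(f),\qquad f\in Z,$$
*with bracket $f-r_M$, such that $m_k(f)$ is a bidifferential operator depending on $f$ as a polynomial of degree at most $k$.*

*Every invariant pair $(f,s)$ satisfying (1) therefore has the double quantization $\star_{f+(t/h)s}$.*

In §6 we also restrict $A$ to all semisimple orbits, and classify the solutions of (1) when $s$ is the Kirillov–Kostant–Souriau (KKS) bracket.

### Previous proofs

Theorem A is due to Donin [D0, D1]. His existence proof constructs a quantum Lie algebra inside $U$, following Lyubashenko and Sudbery [LS]. His nonexistence proof uses the decomposition of $\mathfrak g\otimes\mathfrak g$ in every type.

The shortest existence proof I know is that of Donin and Mudrov [DM], for $\mathfrak{gl}_n$. They write down quadratic-linear reflection equations, check them on a shift and rescaling of $R_{21}R$, and apply the PBW theorem. They restrict to orbits using generalized Verma modules.

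On orbits, [DGS] and [D1] quantize almost all brackets in one parameter, and some of the admissible cases in two parameters, by obstruction theory. Donin [D2] extended this to all brackets and all admissible orbits, using the cohomology of families of Poisson complexes.

Enriquez, Etingof and Marshall [EEM] construct products over an open subset of $Z$ by inverting the quantum Shapovalov pairing. Mudrov [Mu] uses Verma modules to quantize conjugacy classes of classical groups as quotients of the reflection equation algebra. Hoshino [Ho] obtains a polynomial family over $Z$ from deformed quantum enveloping algebras and parabolic induction.

### What is new

The existence results are thus known. The contribution is their proof, which has four steps.

1. The algebra $A$ is the subalgebra of the reflection equation algebra generated by the traceless linear functions and $h$ times the trace. No relations have to be guessed or checked.
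2. Outside type A, a Weyl group element acting by $-1$ on a subsystem contradicts (1). No tensor decompositions are needed.
3. Restriction to the adjoint orbit of a group-like element has an ideal as its kernel. This quantizes a dense subset of $Z$ in one paragraph.
4. The antipode axiom gives a recursion for the resulting product that is affine in $f$. This yields the degree bound, which I have not seen stated before, and with it all the remaining cases.

The constructions use no Verma modules, Shapovalov forms, quantum root vectors, or Hochschild or Poisson cohomology.

The product in §3 is Majid's [Ma], and we reprove its properties. Step 1 is related to the known shift of the reflection equation matrix [DM] and to the central element in the relations of [LS]. Step 4 is in the spirit of the linear equation of [ABRR] for dynamical twists.

## 2. Standard facts and notation

Until §6.3, $U$ is the Drinfeld–Jimbo quantum group. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$ and root system $\Sigma$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form, which is the trace form for $\mathfrak{sl}_n$. Let $\Omega$ be its Casimir tensor, choose root vectors with $(E_\alpha,E_{-\alpha})=1$, and put
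$$r=-\sum_{\alpha>0}(E_\alpha\otimes E_{-\alpha}-E_{-\alpha}\otimes E_\alpha).$$
The tensor $\varphi=[\![r,r]\!]$ is invariant. We suppress sums in $\Delta u=u_1\otimes u_2$ and in two-tensors such as $R=R'\otimes R''$. We use the following textbook facts [CP, Dr1].

**(Q1)** There is a universal $R$-matrix $R=1+h(\Omega-r)+O(h^2)$ with
$$R\Delta=\Delta^{\rm op}R,\quad(\Delta\otimes1)R=R_{13}R_{23},\quad(1\otimes\Delta)R=R_{13}R_{12}.$$
It satisfies $(S\otimes S)R=R$ and $(\varepsilon\otimes1)R=(1\otimes\varepsilon)R=1$. Elements of $\mathfrak t$ are primitive. On elements of weight $\alpha$, $S^2$ is a scalar $\kappa_\alpha\in1+hK$.

**(Q2)** The identification $U=U(\mathfrak g)[[h]]$ can be chosen to fix $\mathfrak t$. Then $\Delta=F\Delta_0F^{-1}$, where $\Delta_0$ is the classical coproduct, $F=1+hF_1+\cdots$, and $F_1-F_1^{21}=r$.

**(Q3)** A $U$-module $V$ that is free of finite rank over $K$ is isomorphic to $(V/hV)[[h]]$, by a map equal to the identity modulo $h$.

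For a standard Levi subalgebra $\mathfrak l$, we may also assume that the Hopf subalgebra $U_h(\mathfrak l)$ equals $U(\mathfrak l)[[h]]$. Indeed, (Q2) for $\mathfrak l$ and $\mathfrak g$ gives a deformation of the inclusion $U(\mathfrak l)\subset U(\mathfrak g)$ that fixes $\mathfrak t$. By Whitehead's lemma, conjugation by an element of weight zero removes it.

To see (1), note that $\star\circ F$ is invariant for $\Delta_0$, and its commutator begins with $ts+hf$. So $s$ and $f$ are invariant, and hence have zero Schouten bracket with $r_M$. The Jacobi identity for $ts+h(f-r_M)$ now reads (1).

We need one Schouten bracket. Let $v=\sum_\alpha c_\alpha E_\alpha\otimes E_{-\alpha}$ with $c_{-\alpha}=-c_\alpha$, and define $C$ by $CE_\alpha=c_\alpha E_\alpha$ and $C\mathfrak t=0$. As a trilinear form, $[\![v,v]\!]$ is a fixed nonzero multiple of $\sum_{\rm cyc}([Cx,Cy],z)$. Thus
$$[\![v,v]\!](E_\alpha,E_\beta,E_\gamma)=N_{\alpha\beta\gamma}\,(c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha), \tag{2}$$
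where $N_{\alpha\beta\gamma}\neq0$ exactly when $\alpha+\beta+\gamma=0$. For such triples and $v=r$, the expression in parentheses is $-1$.

## 3. The product

Put $\mathcal O=\mathcal O(G)[[h]]$. The convolution algebra $D=\mathcal O(G)^*[[h]]$ contains $U$ and $G$. The coproduct and its identities extend from $U$ to $D$ by density, with $\Delta g=F(g\otimes g)F^{-1}$ for $g\in G$. Since $F$ has weight zero, $\Delta z=z\otimes z$ for $z\in T$.

For $x\in D$, $u\in U$ and $a,b\in\mathcal O$, set
$$x\triangleleft u=S(u_1)xu_2,\qquad (u\triangleright a)(x)=a(x\triangleleft u),\qquad (a*b)(x)=(a\otimes b)(\delta x),$$
where
$$\delta x=(x_1\triangleleft R')\otimes S(R'')x_2=x_2R'\otimes(x_1\triangleleft R''). \tag{3}$$
The two expressions agree. Label copies of $R$ by $i,j,k$. By (Q1), they expand to the two sides of
$$R_i'x_1R_j'\otimes S(R_j'')R_i''x_2=x_2R_i'R_j'\otimes S(R_j'')x_1R_i'', \tag{4}$$
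which holds because $R\Delta=\Delta^{\rm op}R$.

**Lemma 1.** *The product $*$ is associative, unital and equivariant for $\triangleright$. It is the usual product modulo $h$. Invariant elements are central, and evaluation at $1$ is an invariant algebra homomorphism to $K$.*

*Proof.* We have $\Delta(x\triangleleft u)=(x_1\triangleleft u_2)\otimes S(u_1)x_2u_3$. The first formula in (3) gives
$$\begin{aligned}\delta(x\triangleleft u)&=(x_1\triangleleft u_2R')\otimes S(u_1R'')x_2u_3\\&=(x_1\triangleleft R'u_1)\otimes S(R''u_2)x_2u_3=\delta x\triangleleft\Delta u.\end{aligned}$$
This is equivariance. By it, (Q1) and the second formula, both $(\delta\otimes1)\delta x$ and $(1\otimes\delta)\delta x$ equal
$$x_3R_i'R_j'\otimes\big((x_2R_k')\triangleleft R_j''\big)\otimes(x_1\triangleleft R_k''R_i'').$$
This is associativity. If $a$ is invariant, the first formula gives $(a*b)(x)=a(x_1)b(x_2)$, and the second gives the same value for $(b*a)(x)$. In particular the constant function $1$ is a unit. Finally, $\delta1=1\otimes1$, $1\triangleleft u=\varepsilon(u)1$, and $\delta\equiv\Delta_0$ modulo $h$. ∎

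## 4. Proof of Theorem A

### 4.1. Existence for $\mathfrak{sl}_n$

The product $*$ is built from left and right translations. It therefore defines a graded product on $B=\bigoplus_k P_k[[h]]$, where $P_k$ is the space of homogeneous polynomials of degree $k$ on $n\times n$ matrices. Lemma 1 holds for $B$, since a homogeneous polynomial is determined by its restriction to $SL_n$.

**The commutator.** Put $\rho=\Omega-r$. At a matrix $X$, the coefficient of $h$ on the left of (4) is
$$[F_1,X\otimes X]+\rho(X\otimes X)-X\rho'\otimes\rho''X.$$
Subtracting its flip gives
$$\Omega'X\otimes X\Omega''-X\Omega'\otimes\Omega''X-[X,r']\otimes[X,r''].$$
Pair this with the linear functions $\operatorname{tr}(x\,\cdot)$ and $\operatorname{tr}(y\,\cdot)$, where $x,y\in\mathfrak g$. The last term gives $-r_M(x,y)$, which depends only on the traceless part $X_0$ of $X$. Writing $X=X_0+\tau_0\cdot 1$, the first two terms give
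$$\operatorname{tr}([x,y]X^2)=\operatorname{tr}([x,y]X_0^2)+2\tau_0\operatorname{tr}([x,y]X_0). \tag{5}$$
So the Lie bracket is already present, with coefficient $2h\tau_0$.

**The relations.** By (Q3), $B_1=Y\oplus K\tau$, with $Y\cong\mathfrak g[[h]]$ and $\tau$ invariant, hence central. Evaluation at $1$ kills $Y$, and we normalize $\tau(1)=1$. Again by (Q3), $Y^{\otimes k}$ has a direct summand $Y_k\cong S^k\mathfrak g[[h]]$ that reduces to the symmetric tensors. Multiplication $m$ gives an isomorphism
$$\bigoplus_{j,k}\tau^jY_k\xrightarrow{\ \sim\ }B, \tag{6}$$
because it does so modulo $h$ in each degree.

For $w\in Y\otimes Y$ we can therefore write uniquely
$$m(w)=m(\pi w)+\tau*\beta(w),\qquad \pi w\in Y_2,\quad\beta(w)\in Y.$$
There is no $\tau^2$ term, as evaluation at $1$ shows. The maps $\pi$ and $\beta$ are equivariant. Modulo $h$, $\pi$ is symmetrization and $\beta$ is zero.

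Set $\sigma_h=2\pi-1$ and $[\,,]_h=\beta/h$. Then $\sigma_h$ reduces to the flip. The reduction of $[\,,]_h$ vanishes on symmetric tensors because $\beta(Y_2)=0$, so by (5) it is the Lie bracket. These maps define $A$, and by construction there is an algebra homomorphism
$$A\longrightarrow B,\qquad y\mapsto y\ \ (y\in Y),\qquad t\mapsto2h\tau.$$

**Flatness.** Give $t$ degree one, and consider the equivariant map $\bigoplus t^jY_k\to A$. Modulo $h$ the relations are $xy-yx=t[x,y]$, so symmetric tensors span $A/hA$ over $\mathbb C[t]$. By Nakayama's lemma in each degree, the map is onto. Its composite with $A\to B$ is injective by (6).

Hence $A\cong S\mathfrak g\otimes K[t]$, and $A$ embeds in $B$. Formula (5) identifies both brackets.

Finally, $f(x,y)(X)=\operatorname{tr}(y[X^2,x])$, and $[X^2,x]=[X,Xx+xX]$ is tangent to the orbit of $X$. ∎

### 4.2. Nonexistence in the other types

Suppose $f$ satisfies (1) on $\mathfrak g^*$. Decompose it into invariant maps $f_k:\Lambda^2\mathfrak g\to S^k\mathfrak g$. There is no invariant alternating bilinear form on $\mathfrak g$, so $f_0=0$. The equation $[\![s,f_1]\!]=0$ says that $f_1$ is a 2-cocycle. By Whitehead's lemma it is the coboundary of an invariant map $\mathfrak g\to\mathfrak g$, which is scalar. Thus $f_1\in\mathbb Cs$, and so $[\![f_1,f_3]\!]=0$. The cubic part of (1) becomes
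$$[\![f_2,f_2]\!]=-\varphi_M. \tag{7}$$

A Dynkin diagram not of type A contains $B_2$, $G_2$ or $D_4$. The Weyl group of this subdiagram has an element $w$ acting as $-1$ on the span $\mathfrak t'$ of its coroots. Choose roots with $\alpha+\beta+\gamma=0$ in the subsystem, and $x\in\mathfrak t'$ with $\alpha(x)\beta(x)\gamma(x)\ne0$.

A representative of $w$ negates both $x$ and $E_\alpha\wedge E_{-\alpha}$. Since $f_2$ is invariant and quadratic, $f_2(E_\alpha,E_{-\alpha})(x)=0$. By $T$-invariance, $f_2(E_\alpha,y)(x)=0$ also for $y$ of any other weight. So the vector field $f_2(E_\alpha,\cdot)$ vanishes at $x$, and the same holds for $\beta$ and $\gamma$.

The left side of (7), applied to $(E_\alpha,E_\beta,E_\gamma)$, thus vanishes at $x$. By (2), the right side is $\pm\alpha(x)\beta(x)\gamma(x)N_{\alpha\beta\gamma}\neq0$, a contradiction. ∎

## 5. Proof of Theorem B

Write $M=L\backslash G$, where $L$ is a standard Levi subgroup with roots $\Sigma_L$, and put $\Sigma'=\Sigma\setminus\Sigma_L$. Functions on $M$ are left $L$-invariant functions on $G$, with action $(u\psi)(x)=\psi(xu)$.

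### 5.1. A dense set of brackets

An invariant bivector $f_c$ is determined by its value $v=\sum_{\alpha\in\Sigma'}c_\alpha E_\alpha\otimes E_{-\alpha}$ at the base point. Here $c$ is odd, and $L$-invariance means $c_{\alpha+\beta}=c_\alpha$ whenever $\beta\in\Sigma_L$ and $\alpha,\alpha+\beta\in\Sigma'$.

On $G$, $f_c$ is given by right-invariant vector fields and $r_M$ by left-invariant ones. These have opposite commutators. So the invariant field $[\![f_c,f_c]\!]+\varphi_M$ has value $[\![r,r]\!]-[\![v,v]\!]$ modulo $\mathfrak l$ at the base point. By (2), $Z$ is defined by the equations of [DGS]:
$$c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha=-1\qquad(\alpha,\beta,\gamma\in\Sigma',\ \alpha+\beta+\gamma=0). \tag{8}$$

Let $T_L$ be the set of $z\in T$ such that $z^\alpha=1$ exactly for $\alpha\in\Sigma_L$.

**Lemma 2.** *The points $c_\alpha(z)=\dfrac{z^\alpha+1}{z^\alpha-1}$, for $z\in T_L$, form a dense subset of $Z$.*

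*Proof.* Put $\zeta_\alpha=(c_\alpha+1)/(c_\alpha-1)\in\mathbb P^1\setminus\{1\}$ on $\Sigma'$, and $\zeta_\alpha=1$ on $\Sigma_L$. Equation (8) says $\prod(c+1)=\prod(c-1)$ over the three roots. So $c\in Z$ means that $\zeta_{\alpha+\beta}=\zeta_\alpha\zeta_\beta$ for all roots $\alpha,\beta,\alpha+\beta$, unless the product is $0\cdot\infty$. In particular $c(z)\in Z$.

For any $c\in Z$, the set $\{\alpha:\zeta_\alpha\ne\infty\}$ is closed under addition of roots and meets every pair $\pm\alpha$. Such a set contains a positive system [Bo, VI.1.7]. On that system, $\zeta_\alpha$ is the corresponding monomial in the values at the simple roots. Replace those simple values that are zero by a small $\epsilon\ne0$. This gives $z_\epsilon\in T_L$ with $c(z_\epsilon)\to c$ as $\epsilon\to0$. ∎

### 5.2. Restriction to a conjugacy class

Fix $z\in T_L$. For $a\in\mathcal O$, define
$$\hat a(u)=a(z\triangleleft u)\qquad(u\in U).$$
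The Peter–Weyl blocks of $\mathcal O$ are finite-rank modules for $\triangleright$, so $\hat a\in\mathcal O$ by (Q3). Since $z$ commutes with $U_h(\mathfrak l)$, we have $z\triangleleft l=\varepsilon(l)z$ for $l\in U_h(\mathfrak l)$. Thus $a\mapsto\hat a$ is an equivariant map $\mathcal O\to\mathcal O(M)[[h]]$.

Modulo $h$, we have $\hat a(g)=a(g^{-1}zg)$. A semisimple element of a simply connected group has a closed class and a connected centralizer [Hu]. Here the centralizer is $L$. So the map is onto modulo $h$, and hence onto.

Since $z$ is group-like, (3) gives
$$(a*b)(z)=\hat a(R')\,b(S(R'')z)=a(zR')\,\hat b(R''). \tag{9}$$
This vanishes if $\hat a=0$ or $\hat b=0$. Applying it to $u_1\triangleright a$ and $u_2\triangleright b$ shows that then $\widehat{a*b}=0$. The kernel is therefore a two-sided ideal, and
$$\hat a\star\hat b=\widehat{a*b}$$
is a quantization of $M$.

### 5.3. Dependence on the bracket

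Let $\mathcal F$ consist of the $K$-linear functionals $\psi$ on $U$ with $\psi(lu)=\varepsilon(l)\psi(u)$ for $l\in U_h(\mathfrak l)$. It contains $\mathcal O(M)[[h]]$, and it is an algebra under $(\psi\eta)(u)=\psi(u_1)\eta(u_2)$. Modulo $h$ it is the commutative ring of formal functions on $M$ at the base point.

The exponential chart gives coordinates $\xi_\alpha$, for $\alpha\in\Sigma'$, of weight $\alpha$, with $\xi_\alpha(1)=0$ and $\xi_\alpha(E_{-\beta})=\delta_{\alpha\beta}$. Division of power series, repeated at each order in $h$, gives $K$-linear maps $\psi\mapsto\psi_\alpha$ on $\mathcal F$ such that
$$\psi=\psi(1)+\sum_\alpha\xi_\alpha\psi_\alpha. \tag{10}$$
None of these choices involves $z$.

Put $\ell(\psi)=\psi(R'')R'$ and $\langle\psi\rangle=z\,\ell(\psi)$. Then (9) reads $(a*b)(z)=a(\langle\hat b\rangle)$. To express this through $\hat a$, we will write $\langle\psi\rangle$ in the form $z\triangleleft u$.

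By (Q1), $\ell(\xi_\alpha)$ has weight $\alpha$, and
$$\ell(\psi\eta)=\ell(\eta)\ell(\psi),\qquad \Delta\ell(\psi)=\ell(R''\psi)\otimes R'.$$
For $e\in U$ and $x\in D$, the antipode axiom gives
$$S^2(e)x=S^2(e_3)\,xe_1S(e_2)=(xe_1)\triangleleft S(e_2).$$
Take $e=\ell(\xi_\alpha)$ and $x=\langle\eta\rangle$. Since $S^2(e)z=\kappa_\alpha z^{-\alpha}ze$, we obtain
$$\kappa_\alpha z^{-\alpha}\langle\eta\xi_\alpha\rangle=\langle(R''\xi_\alpha)\eta\rangle\triangleleft S(R').$$
Write $R=1\otimes1+Q$ and rearrange:
$$(z^{-\alpha}-1)\langle\xi_\alpha\eta\rangle=\langle(Q''\xi_\alpha)\eta\rangle\triangleleft S(Q')+z^{-\alpha}\langle\xi_\alpha\eta-\kappa_\alpha\eta\xi_\alpha\rangle. \tag{11}$$
Both $Q$ and $\xi_\alpha\eta-\kappa_\alpha\eta\xi_\alpha$ are divisible by $h$. Moreover, for $c=c(z)$,
$$\frac1{z^{-\alpha}-1}=-\frac{c_\alpha+1}2,\qquad\frac{z^{-\alpha}}{z^{-\alpha}-1}=-\frac{c_\alpha-1}2.$$

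Accordingly, for arbitrary $c$, define a $K$-linear map $P:\mathcal F\to U$ by
$$\begin{aligned}P(\psi)=\psi(1)&-\sum_\alpha\frac{c_\alpha+1}2\,P\big((Q''\xi_\alpha)\psi_\alpha\big)\,S(Q')\\&-\sum_\alpha\frac{c_\alpha-1}2\,P(\xi_\alpha\psi_\alpha-\kappa_\alpha\psi_\alpha\xi_\alpha).\end{aligned} \tag{12}$$
Each iteration of (12) gains a factor $h$ and at most one degree in $c$. So there is a unique solution, and **its coefficient of $h^k$ has degree at most $k$ in $c$**.

At each order in $h$, the operations in (12) are continuous on formal power series. Each coefficient of $P(\psi)$ therefore depends only on a finite jet of $\psi$. This means that
$$P(\psi)=\psi(J'')J'$$
for a tensor $J=J(c)\in U(\mathfrak g)^{\otimes2}[[h]]$ obeying the same degree bound.

Now take $c=c(z)$. By (10), (11) and (12), the maps $\psi\mapsto\langle\psi\rangle$ and $\psi\mapsto z\triangleleft P(\psi)$ satisfy the same recursion. It gains a factor $h$ at each step, so the maps are equal. Hence $(a*b)(z)=\hat a(J')\hat b(J'')$. By equivariance, $(\psi\star\eta)(u)=(\psi\otimes\eta)(J\Delta u)$, that is,
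$$(\psi\star\eta)(g)=(\psi\otimes\eta)\big(J(c)\,F\,(g\otimes g)\,F^{-1}\big). \tag{13}$$

### 5.4. Conclusion

Use (13) to define $\star_{f_c}$ for all $c\in Z$. It is equivariant and bidifferential, and it obeys the degree bound. At each order in $h$, the $L$-invariance of the result, associativity and the unit law are polynomial identities in $c$. They hold at all points $c(z)$, and hence on $Z$ by Lemma 2.

To find the bracket, note that $\psi_\alpha(1)\equiv\psi(E_{-\alpha})$ modulo $h$, and that $\Omega-r$ equals $2\sum_{\alpha>0}E_\alpha\otimes E_{-\alpha}$ modulo $\mathfrak t\otimes\mathfrak t$. One iteration of (12) gives
$$J=1+h\sum_{\alpha\in\Sigma',\ \alpha>0}(c_\alpha+1)E_\alpha\otimes E_{-\alpha}+O(h^2).$$
So the bracket $p$ of (13) equals $f_c-r_M$ at the base point. Since $p+r_M$ is invariant, equality holds everywhere.

Finally, let $(f,s)$ satisfy (1). Then $f+\nu s\in Z$ for all $\nu\in\mathbb C$, so the axioms for $\star_{f+\nu s}$ hold identically in $\nu$. By the degree bound,
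$$h^k\,m_k\big(f+(t/h)s\big)$$
is a homogeneous polynomial of degree $k$ in $t,h$. The sum over $k$ is a double quantization whose commutator begins with $ts+h(f-r_M)$. ∎

## 6. Complements

### 6.1. Restriction of $A$ to orbits

**Proposition 3** ([D1] for regular orbits, [DM] in general). *Every semisimple orbit in $\mathfrak{sl}_n^*$ has a double quantization that is a quotient of the $(t,h)$-adic completion of $A$.*

*Proof.* Let $\lambda$ be a diagonal point of the orbit with standard centralizer $L$. Put $z=\lambda+\nu\cdot1$, with $\nu$ an indeterminate. Formula (9) and the $L$-invariance of $\hat a$ hold on $B$ for this $z$, by homogeneity and density.

Regard $A$ as a subalgebra of $B$, and identify $t$ with $t(z)=2h(\nu+\tau(\lambda))$. Then $K[t]=K[h\nu]$, and $a\mapsto\hat a$ is $K[t]$-linear because $\tau$ is invariant. For $y\in Y$, (9) gives
$$(y*b)(z)=y(\lambda)\,b(z)+y(zQ')\,(Q''\triangleright b)(z).$$
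The coefficients in the last term lie in $hK+h\nu K\subset(t,h)$. By induction on degree, $a(z)\in K[t]$ for all $a\in A$, and modulo $(t,h)$ it is the classical value of $a$ at $\lambda$.

Thus $a\mapsto\hat a$ extends to a map $S\mathfrak g[[t,h]]\to\mathcal O(M)[[t,h]]$ that reduces to restriction to the orbit. It is therefore onto. When one factor lies in $Y$, the formulas (9) express the product through the hat of the other factor, with coefficients in $K[t]$. They extend to the completion, and show as in §5.2 that the kernel is an ideal. ∎

### 6.2. The orbits admitting a double quantization

**Proposition 4** (the classification of [DGS]). *The KKS bracket $s$ on a nonzero semisimple orbit $L\backslash G$ has a double quantization exactly in the following cases:*

- *$\mathfrak g$ has type A;*
- *up to conjugacy, $L$ is obtained by deleting one or two nodes having coefficient $1$ in the highest root.*

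*The possible $f$ are then $\pm f_0+as$, with $f_0$ fixed and $a\in\mathbb C$.*

*Proof.* By Theorem B, we need only solve (1). The coefficients of $s$ are $1/\lambda_\alpha$, where $\lambda_\alpha$ is linear in $\alpha$ and vanishes exactly on $\Sigma_L$. If $f_c$ is a solution, the point $f_c+\nu s\in Z$ has
$$\zeta_\alpha=\frac{\nu+p_\alpha}{\nu+q_\alpha},\qquad p_\alpha=\lambda_\alpha(c_\alpha+1),\quad q_\alpha=\lambda_\alpha(c_\alpha-1).$$
Call a divisor $[p]-[q]$ with $p\neq q$ an *arrow*. Put $d(\alpha)=[p_\alpha]-[q_\alpha]$ on $\Sigma'$ and $d=0$ on $\Sigma_L$. Since $\zeta$ is multiplicative, $d$ extends linearly to the root lattice.

Order the endpoints of these arrows, and let $\omega_i(\alpha)$ be the sum of the first $i$ coefficients of $d(\alpha)$. For each root, these numbers all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. So a positive system making $\sum\omega_i$ dominant makes every $\omega_i$ dominant. Each nonzero $\omega_i$ then equals $1$ on the highest root, so it is a fundamental coweight at a node of coefficient $1$. The common zero set of the $\omega_i$ is $\Sigma_L$. Hence only such nodes are deleted.

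We use one observation. If $a,b,e,a+b,b+e$ and $a+b+e$ are arrows, then $a$ and $e$ attach to opposite ends of $b$, since otherwise the total is not an arrow. The three arrows then form a path through four distinct points, so $a+e$ is not an arrow.

Outside type A, only $D_n$ has more than two nodes of coefficient $1$, namely its three end nodes. The sum over a connected subdiagram is a root. Deleting all three nodes would therefore give three arrows whose pairwise sums and total sum are all arrows, which is impossible. This proves necessity.

In the listed cases, with $k$ deleted nodes, the image of $\Sigma'$ modulo the span of $\Sigma_L$ is the system $\{\epsilon_i-\epsilon_j\}$ of type $A_k$. Write $\lambda_\alpha=\lambda_i-\lambda_j$. By the observation, the simple arrows form a path, in one of two orders. Since $p_\alpha-q_\alpha=2\lambda_\alpha$, its vertices are $\pm2\lambda_i+a$. Thus
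$$c_\alpha=\frac{p_\alpha+q_\alpha}{p_\alpha-q_\alpha}=\frac{\pm(\lambda_i+\lambda_j)+a}{\lambda_i-\lambda_j}.$$
Conversely, these coefficients satisfy (8) for every $a$. They form lines in $Z$ with direction $s$, and so they solve (1). ∎

### 6.3. Other quantum groups

Conditions (1) depend only on $\varphi$, which is unique up to scale. So §4.2 and the classification apply to every quantum group with $\varphi\ne0$. The constructions transfer by Drinfeld's twisting argument, which we recall.

Let the other coproduct be $\tilde F\Delta_0\tilde F^{-1}$, with $h$ rescaled so that the tensors $\varphi$ agree. The associator
$$\Phi(F)=(1\otimes\Delta_0)(F)^{-1}F_{23}^{-1}F_{12}(\Delta_0\otimes1)(F)$$
is invariant and satisfies the pentagon identity. If $\Phi(F)=\Phi(\tilde F)$, then $\star\circ F\tilde F^{-1}$ is associative and equivariant for the other coproduct. It has the same $f$ and $s$, and twisting preserves gradings and presentations.

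To make the associators equal, use that antisymmetrization identifies the cohomology of the cobar complex of $U(\mathfrak g)$ with $\Lambda\mathfrak g$ [Dr2]. Its invariant part in degree three is $\mathbb C\varphi$. Multiplying $F$ by $1+h^k\gamma$, with $\gamma$ invariant, changes $\Phi(F)$ at order $k$ by the coboundary of $\gamma$.

The first-order terms of both associators are coboundaries, so we remove them. Their second-order classes are then the same nonzero multiple of $\varphi$. If they first differ at order $k$, the difference is an invariant cocycle. Its class is zero for $k=2$. For $k\ge3$ it is made zero by a substitution $h\mapsto h+ah^{k-1}$ in $F$. We remove the remaining coboundary and continue.

The process converges, and the substitutions preserve both the first-order brackets and the degree bound. Theorems A and B therefore hold for every $U$ in §1, with the formula for $f$ in Theorem A rescaled along with $h$. ∎
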